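\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{myproof}{{\bf Proof}:}{\vskip 4mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{construction}[proposition]{Construction}
\newcommand{\sr}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\sSet}{\mathrm{sSet}}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large Identity types on C-systems\\ \vskip 2mm without local cartesian closure}

\vspace{3mm}
{Claude. Autonomous unpublished manuscript}
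\end{center}

\begin{abstract}
Voevodsky constructed J-structures on the C-systems of locally cartesian closed universe categories that satisfy certain lifting conditions. We determine what can be done without these hypotheses. A C-system with identity types and reflexivity terms is weakly equivalent to its free extension by a substitution-stable eliminator with a definitional computation rule if and only if it satisfies path induction up to propositional equality, with no stability required. The extension cannot be avoided: we give a universe category that satisfies all of Voevodsky's hypotheses except local cartesian closure and whose C-system has no J-structure. We also prove that in type theory with dependent sums, dependent products, function extensionality and arbitrary axioms, the definitional computation rule for J is conservative over the propositional one.
\end{abstract}

\tableofcontents

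\section{Introduction}

In \cite{V} Voevodsky divides the rules for intensional identity types into three layers. A J0-structure provides the types $\Id(a,b)$, a J1-structure the terms $\refl(a)$, and a J2-structure the eliminator. The eliminator must be natural, that is, commute with substitution, and must satisfy the $\iota$-rule, that is, compute on $\refl$ by an equation. By \cite[Theorems 2.3.2, 2.3.8]{V}, a J1-structure on a universe $p$ in $\mathcal C$ extends to a J-structure if $\mathcal C$ is locally cartesian closed, $p$ is a fibration, the reflexivity morphism is a trivial cofibration, and trivial cofibrations are stable under suitable pull-backs. This gives a J-structure on the C-system $CC(\mathcal C,p)$. The first hypothesis produces a universal elimination problem, and the others solve it.

Lumsdaine and Warren \cite{LW} dispensed with the universe and weakened local cartesian closure to the existence of certain exponentials. Van den Berg \cite[\S1]{vdB} pointed out that no general method was known for turning a weak factorization system into a model of identity types. Bocquet \cite{B2} obtained natural eliminators without exponentials, on an equivalent model, but they satisfy the $\iota$-rule only propositionally. The same form of the rule appears in the coherence theorem of Otten and Spadetto for path categories \cite{OS}. Kapulkin and Szumi\l o \cite{KS} relate fibration categories to tribes by zigzags of equivalences that pass through simplicial presheaves. The proofs of the internal language conjectures in \cite{NU,P} compare $\infty$-categories with models that already have a natural eliminator and the $\iota$-rule.

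Whether the $\iota$-rule is conservative over its propositional form was asked by Altenkirch, Capriotti, Coquand, Danielsson, Huber and Kraus \cite{weakJ}. Bocquet \cite{B1} proved conservativity theorems assuming uniqueness of identity proofs, following Hofmann, and reduced the general case to an acyclicity condition.

This paper has three results.

Theorem \ref{main} concerns an arbitrary C-system with a J1-structure. Adjoin to it freely a natural eliminator with the $\iota$-rule, including all the extended eliminators $eJ_n$ of \cite[Remark 2.1.9]{V}. The resulting homomorphism is a weak equivalence \emph{if and only if} each elimination problem, taken separately, has a solution up to propositional equality. It is then also injective. No exponentials, dependent sums or trivial cofibrations are assumed, and the C-system need not be freely generated. Corollary \ref{cases} applies this to the universes of \cite{V}, to model categories whose objects are cofibrant, and to all small path categories.

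Theorem \ref{counter} shows that the C-system has to be enlarged. If local cartesian closure is deleted from Voevodsky's theorems, then $CC(\mathcal C,p)$ may have no J-structure at all.

Theorem \ref{pi} answers the question of \cite{weakJ} positively for type theory with dependent sums, dependent products, function extensionality and arbitrary axioms. It does not cover further definitional equations, such as those of strict universes or inductive types.

The main tool is a left exact functor from presheaves on a C-system to simplicial sets that sends the universe to a Kan fibration. It is a form of the resolutions of Dwyer and Kan \cite{DK}, built from contractible contexts like those in Brunerie's definition of $\infty$-groupoids. Gluing along a homotopical global sections functor comes from the work on homotopy canonicity of Shulman \cite{S1} and of Kapulkin and Sattler (see \cite{B3}). Comparing a free model with a strict one in simplicial presheaves is also the strategy of \cite{NU,P}. Models built from equivalences or one-to-one correspondences are well known; see \cite{KL2,CS}.

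As in \cite{V}, the composite $f\circ g$ means $f$ followed by $g$. Unlike \cite{V}, we use the axiom of choice. Statement numbers in \cite{V} refer to the version of May 2015.

\section{Path induction on C-systems and on universe categories}

\subsection{Path induction on a C-system}

Let $CC$ be a small C-system. We write $\Ty(\Gamma)$ and $\Tm(\Gamma)$ for $Ob_1(\Gamma)$ and $\wt{Ob}_1(\Gamma)$, and call their elements types and terms. Then $\partial:\Tm\sr\Ty$ is a morphism of presheaves. A type $A$ over $\Gamma$, regarded as an object, is written $\Gamma.A$. A telescope is a finite sequence of types, each over the preceding extension. We use named variables and suppress weakenings.

A \emph{J1-structure}, taken to include its J0-structure, consists of types $\Id(a,b)$ for terms $a,b$ of the same type and terms $\refl(a)$ of $\Id(a,a)$, both natural in $\Gamma$. A \emph{J1-homomorphism} preserves both. Write $a\sim b$ if $\Id(a,b)$ has a term. For a term $a$ of $A\in\Ty(\Gamma)$ put
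$$S(a)=(\Gamma,\ y:A,\ e:\Id(a,y)).$$
The projection $\pi_a:S(a)\sr\Gamma$ has the section $r_a=(a,\refl(a))$. For a telescope $\Delta$ over $S(a)$, let $r_{a,\Delta}:\Gamma.r_a^*\Delta\sr S(a).\Delta$ be the pull-back of $r_a$.

\begin{definition}\label{PI}
A J1-structure satisfies \emph{path induction} if for all $\Gamma$ and $a$, all $P\in\Ty(S(a))$ and all terms $d$ of $r_a^*P$ there exists a term $j$ of $P$ with $r_a^*j\sim d$.
\end{definition}

\begin{definition}
A \emph{strong eliminator} assigns to all $\Gamma,a,\Delta$, all $P\in\Ty(S(a).\Delta)$ and all terms $d$ of $r_{a,\Delta}^*P$ a term $J$ of $P$, naturally in $\Gamma$, such that $r_{a,\Delta}^*J=d$.
\end{definition}

If $a$ is the last variable of $\Gamma.A$, then $S(a)$ and $r_a$ are $IdxT(A)$ and $rf_A$ of \cite{V}. So a strong eliminator contains a J2-structure, obtained for empty $\Delta$, and the structures $eJ_n$, obtained for $\Delta$ of length $n$.

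All these structures are essentially algebraic. Hence a C-system with a J1-structure has a universal J1-homomorphism
$$\eta:CC\sr CC^J$$
to a C-system with a strong eliminator.

Types $A,B$ over $\Gamma$ are \emph{equivalent} if there are morphisms $\phi:\Gamma.A\sr\Gamma.B$ and $\psi:\Gamma.B\sr\Gamma.A$ over $\Gamma$ with $\psi(\phi(x))\sim x$ over $\Gamma.A$ and $\phi(\psi(y))\sim y$ over $\Gamma.B$. The next definition follows \cite{KL1}.

\begin{definition}\label{we}
A J1-homomorphism $H:CC\sr CC'$ is a \emph{weak equivalence} if for every $\Gamma$ in $CC$:
\begin{enumerate}
\item every type over $H(\Gamma)$ is equivalent to $H(A)$ for some $A\in\Ty(\Gamma)$;
\item for every $A\in\Ty(\Gamma)$ and term $t$ of $H(A)$ there is a term $a$ of $A$ with $H(a)\sim t$.
\end{enumerate}
\end{definition}

\subsection{Contractible extensions}

In this subsection $CC$ satisfies path induction. ``By induction'' refers to Definition \ref{PI}. An operation defined by induction is chosen once, in the context where its arguments are variables, and is then used by substitution. Thus we never need eliminators to be natural.

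Induction gives inverses $q^{-1}$, composites $q\cdot e$, and, for a type $P(x)$, transport $\tr(e,z)$, with
$$\refl^{-1}\sim\refl,\qquad q\cdot\refl\sim q,\qquad \tr(\refl,z)\sim z.$$
In particular $\sim$ is an equivalence relation. It is preserved by substitution and, by induction, by morphisms $\Gamma.A\sr\Gamma.B$ over $\Gamma$. It follows that equivalence of types is transitive.

Let $\pi_0(P)$ be the set of terms of $P$ modulo $\sim$. Call $f:X\sr Y$ \emph{inductive} if $f^*:\pi_0(P)\sr\pi_0(f^*P)$ is surjective for all $P\in\Ty(Y)$. These maps are then bijective, as one sees by applying surjectivity to $\Id(j,j')$. Path induction says that every $r_a$ is inductive.

\begin{lemma}\label{ind}
\begin{enumerate}
\item If $f$ is inductive, then $f\circ g$ is inductive if and only if $g$ is. If $f:X\sr Y$ and $g:Y\sr X$ are such that $f\circ g$ and $g\circ f$ are inductive, then so are $f$ and $g$.
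\item Let $f,g:X\sr\Gamma.B$ have the same projection to $\Gamma$ and last components $b\sim b'$. If $f$ is inductive, so is $g$.
\item Every section of $\pi_a$ is inductive.
\end{enumerate}
\end{lemma}
\begin{myproof}
Part 1 follows from the two-out-of-three and two-out-of-six properties of bijections.

For part 2, let $P\in\Ty(\Gamma.B)$. For $e:\Id(x,y)$, a variable $z:P(x)$ and a term $t$ of $P$, induction on $e$ gives
$$\tr(e^{-1},\tr(e,z))\sim z,\qquad \tr(e,t(x))\sim t(y).$$
Now substitute for $e$ a term of $\Id(b,b')$. The first formula, applied to $e$ and to $e^{-1}$, shows that $\tr(e^{-1},-)$ has both a right and a left inverse on classes of terms. So $\tr(e,-):\pi_0(f^*P)\sr\pi_0(g^*P)$ is bijective. By the second formula it takes the class of $f^*t$ to that of $g^*t$.

For part 3, let the section be $(b,q)$ with $q:\Id(a,b)$. Define $m:S(b)\sr S(a)$ and $m':S(a)\sr S(b)$ by
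$$m(y,e)=(y,q\cdot e),\qquad m'(y,e)=(y,q^{-1}\cdot e).$$
Induction on a variable in place of $q$ gives $q\cdot q^{-1}\sim\refl$ and $q^{-1}\cdot q\sim\refl$. Induction on $e$ then gives $q\cdot(q^{-1}\cdot e)\sim e$ and $q^{-1}\cdot(q\cdot e)\sim e$. By part 2 both composites of $m$ and $m'$ are inductive, and by part 1 so is $m$. Hence $r_b\circ m=(b,q\cdot\refl)$ is inductive, and so is $(b,q)$ by part 2.
\end{myproof}

A \emph{contractible extension} of $\Gamma$ is a composite $W\sr\Gamma$ of finitely many projections of the form $\pi_a$, possibly none. It has a section, and its pull-backs are contractible extensions.

\begin{lemma}\label{contr}
Let $W,W'$ be contractible extensions of $\Gamma$, and let $\sigma,\tau$ be sections of $W$.
\begin{enumerate}
\item Every morphism $f:W'\sr W$ over $\Gamma$ is inductive.
\item If $u$ is a term over $W$ of a type weakened from $\Gamma$, then $\sigma^*u\sim\tau^*u$.
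\item For $P\in\Ty(W)$ the types $\sigma^*P$ and $\tau^*P$ are equivalent.
\end{enumerate}
\end{lemma}
\begin{myproof}
We first show by recursion on the length of $W$ that $\sigma$ is inductive. Let $W=S(a)$ with $a$ a term over $W_1$, and put $\sigma_1=\sigma\circ\pi_a$. Then $\sigma$ is a section of $S(\sigma_1^*a)$ followed by the canonical morphism $q:S(\sigma_1^*a)\sr S(a)$. Since $r_{\sigma_1^*a}\circ q=\sigma_1\circ r_a$ and $\sigma_1$ is inductive, Lemma \ref{ind}(1) shows that $q$ is inductive. By Lemma \ref{ind}(3) so is $\sigma$.

Now choose a section $\sigma'$ of $W'$. Both $\sigma'$ and $\sigma'\circ f$ are inductive, which proves part 1. In particular $W\sr\Gamma$ is inductive. So in part 2 we have $u\sim u_0$ for a term $u_0$ weakened from $\Gamma$, and the claim follows.

For part 3, pull $W$ back to $(\Gamma,x:\sigma^*P)$ and to $(\Gamma,y:\tau^*P)$. Part 1 gives terms $j(x)$ and $k(y)$ of $P$ with $\sigma^*j(x)\sim x$ and $\tau^*k(y)\sim y$. Put $\phi(x)=\tau^*j(x)$ and $\psi(y)=\sigma^*k(y)$. Then $\tau^*k(\phi(x))\sim\tau^*j(x)$. Since $\tau$ is inductive, $k(\phi(x))\sim j(x)$, and therefore $\psi(\phi(x))\sim x$. The other composite is symmetric.
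\end{myproof}

\subsection{J1-universes}\label{univ}

A \emph{J1-universe} in a category with finite limits is a morphism $p:\wt U\sr U$ with morphisms $Eq:\wt U\times_U\wt U\sr U$ and $\Omega:\wt U\sr\wt U$ such that $\Omega\circ p$ is the restriction of $Eq$ to the diagonal. Let $E\wt U$ be the pull-back of $p$ along $Eq$. It has two projections $s,t:E\wt U\sr\wt U$, with a common section $\omega$ defined by $\Omega$. Functors preserving finite limits preserve all of this.

After a choice of pull-backs, $CC(\mathcal C,p)$ has a J1-structure \cite[\S2.4]{V}. A type over $X$ is a morphism $X\sr U$ and a term is a morphism $a:X\sr\wt U$. The morphisms $\pi_a$ and $r_a$ are the pull-backs of $s$ and $\omega$ along $a$. Conversely, a J1-structure on $CC$ makes $\partial$ a J1-universe in $\Psh(CC)$, and $CC(\Psh(CC),\partial)\cong CC$ by \cite{V2}.

The following source of examples is a variant of \cite[Construction 2.3.11]{V} and of \cite{LW}. Suppose that coproducts exist and are disjoint and stable under pull-back. Let $f_i:E_i\sr V_i$ be a family of morphisms. Suppose that each diagonal is factored as $E_i\sr P_i\sr E_i\times_{V_i}E_i$, with the second morphism isomorphic to a member $f_{i'}$ of the family. Then $p=\coprod f_i$ is a J1-universe: $Eq$ identifies $E_i\times_{V_i}E_i$ with $V_{i'}$, and $\Omega$ is given by $E_i\sr P_i\cong E_{i'}$. The morphism $\omega$ is the coproduct of the morphisms $E_i\sr P_i$. We call $p$ the \emph{sum} of the family.

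A J1-universe in a model category is \emph{homotopical} if $p$ is a fibration and $s$ is a trivial fibration. The next lemma is the argument of \cite[Construction 2.2.10]{V}, with parameters and an arbitrary target.

\begin{lemma}\label{fill}
Let $p$ be a homotopical J1-universe in $\sSet$ and $g:Y\sr Z$ a Kan fibration. Consider a simplicial set $K$, a term $a:K\sr\wt U$, a telescope $\Delta$ over $S(a)$ and a commutative square from $r_{a,\Delta}$ to $g$. Diagonal fillers for all such squares can be chosen compatibly with pull-back along all morphisms $K'\sr K$.
\end{lemma}
\begin{myproof}
Fix the length of $\Delta$. The functor sending $K$ to the set of such data is representable. Indeed, given $X\sr V$ and an object $B$, the pairs $(K\sr V,\ K\times_VX\sr B)$ are represented by the exponential $\underline{Hom}_V(X,V\times B)$. Start with $V=\wt U$, apply this once for each type of $\Delta$ and each horizontal side of the square, and impose commutativity by an equalizer.

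It remains to fill the universal square. The morphism $r_a$ is a section of a trivial fibration, and $r_{a,\Delta}$ is its pull-back along a Kan fibration. By right properness $r_{a,\Delta}$ is a trivial cofibration, so a filler exists.
\end{myproof}

\subsection{A universe category whose C-system has no J-structure}

Consider the following conditions on classes of morphisms $TC$ and $FB$.
\begin{itemize}
\item[(A)] $FB$ is the class of morphisms with the right lifting property for $TC$.
\item[(B)] A morphism in $TC$ over $B$, between objects whose projections to $B$ are in $FB$, remains in $TC$ after any base change $B'\sr B$.
\item[(C)] $TC$ is stable under pull-back along members of $FB$.
\end{itemize}
Conditions 2.3.1 of \cite{V} are (A) and (B). Conditions 2.3.3 follow from (A) and (C).

\begin{theorem}\label{counter}
There is a category $\mathcal D$ with finite limits and classes $TC$, $FB$ satisfying {\rm (A), (B), (C)}, and a J1-universe $p$ in $\mathcal D$ with $p$ and $U\sr pt$ in $FB$ and $\omega$ in $TC$, such that $CC(\mathcal D,p)$ has no J-structure, over this or any other J1-structure.
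\end{theorem}
\begin{myproof}
An object of $\mathcal D$ is a set with an involution $\tau$, an invariant equivalence relation $\approx$, and an equivalence relation $\approx_0$ on the fixed points that is contained in $\approx$. Morphisms are equivariant maps preserving both relations. Limits and coproducts are computed on underlying sets, with componentwise relations. In what follows, $x\approx_0y$ includes the assertion that $x$ and $y$ are fixed.

Put $f:E\sr B$ in $FB$ if, whenever $f(e)\approx b$, there is $e'\approx e$ over $b$, and whenever $e$ is fixed and $f(e)\approx_0b$, there is $e'\approx_0e$ over $b$. Every morphism to $pt$ is in $FB$. Put $i:A\sr B$ in $TC$ if it is injective, reflects both relations, and its image meets every $\approx$-class and every $\approx_0$-class. Both classes are closed under coproducts.

Let $O$ be a free orbit with $\approx$ the equality. Let $I$ and $D$ be the set $\{0,1\}$ with trivial involution and with $\approx$ the total relation. On $I$ let $\approx_0$ be total, and on $D$ let it be the equality.

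To check (A), consider a square from $i:A\sr B$ in $TC$ to $f\in FB$, with top $u$ and bottom $v$. In each orbit of $B\setminus i(A)$ choose $b$, and choose $a$ with $i(a)\approx b$. Send $b$ to an element $e\approx u(a)$ over $v(b)$, and $\tau b$ to $\tau e$. If $b$ is fixed, make these choices with $\approx_0$. The resulting extension of $u$ preserves both relations because $i$ reflects them. Conversely, lifting against $O\sr O\times I$ and $pt\sr I$, which are in $TC$, gives the two conditions defining $FB$.

Injectivity and reflection of the relations survive all pull-backs, so in (B) and (C) only the condition on classes needs proof. In (B), let $i:E_1\sr E_2$ and $e_2\in E_2$. Choose $e_1$ with $i(e_1)\approx e_2$, and use that $E_1\sr B$ is in $FB$ to move $e_1$ within its class into the same fiber as $e_2$. In (C), given a point of the total space, move it within its class to a point over the image of $i$. The arguments for $\approx_0$ are the same.

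For $f:E\sr B$ let $P_f$ be the set of triples $(e,e',k)$ with $f(e)=f(e')$ such that either
$$k=\pm1\ \mbox{ and }\ e\approx e',\qquad\mbox{or}\qquad k=0\ \mbox{ and }\ (e=e'\mbox{ or }e\approx_0e').$$
Put $\tau(e,e',k)=(\tau e,\tau e',-k)$ and pull both relations back from the first coordinate. Then $e\mapsto(e,e,0)$ is in $TC$. The projection $P_f\sr E\times_BE$ is in $FB$: lift with $k=1$ for $\approx$ and with $k=0$ for $\approx_0$. Let $p$ be the sum of a set of representatives of the members of $FB$ between finite objects. Then $p\in FB$ and $\omega\in TC$.

Suppose that $CC(\mathcal D,p)$ has a J-structure. Let $\Gamma$ be a context representing $O$, let $T_0$ be a closed type representing $I$, and let $T$ be its weakening to $\Gamma$. Then $IdxT(T)=O\times Q$, where $Q=IdxT(T_0)$. The projection $Q\sr I\times I$ is in $FB$, and $\refl$ gives a fixed point over $(0,0)$. Hence there is a fixed point $z\in Q$ over $(0,1)$.

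Since $O\times I$ has no fixed points, the map $F:O\times I\sr D$ with $F(g,x)=x$ is a morphism. Let $P_D$ be the object $P_f$ for $f:D\sr pt$. Pull $P_D\sr D\times D$ back along
$$(g,x,y,e)\mapsto(F(g,x),F(g,y))$$
to obtain a type $P$ over $IdxT(T)$. Put $d(g,x)=(F(g,x),F(g,x),0)$.

The involution of $O$ is an automorphism of $\Gamma$ that fixes $T$, $P$ and $d$. By naturality it fixes $J(\Gamma,T,P,d)$. The corresponding morphism $j:O\times Q\sr P_D$ therefore satisfies $j(\tau g,z)=j(g,z)$. Since $j$ is equivariant and $z$ is fixed, also $j(\tau g,z)=\tau j(g,z)$. So $j(g,z)$ is a fixed point over $(0,1)$. But this fiber of $P_D$ is the free orbit $k=\pm1$, a contradiction.
\end{myproof}

\begin{remark}\rm
The contradiction does not use the $\iota$-rule. It applies to any C-system whose category, with its canonical projections, is equivalent to the category of finite objects of $\mathcal D$ with the class $FB$. That category has a weak factorization system $(TC,FB)$, in which $X\sr Y$ factors through $X\times_YP_Y$. So no general method for splitting such systems can keep the underlying category and its fibrations.
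\end{remark}

\section{The free J-structure}

\subsection{Simplicial resolutions of a C-system}

Let $CC$ satisfy path induction and fix an object $\Gamma$. We identify objects with their representable presheaves, and sets with discrete simplicial sets.

\begin{problem}\label{res}
To construct a functor $M:\Psh(CC)\sr\sSet$ and a natural map $F(\Gamma)\sr M(F)$ such that:
\begin{enumerate}
\item each functor $M_n$, with its map from evaluation at $\Gamma$, is a filtered colimit of evaluations $F\mapsto F(W)$ at contractible extensions $W$ of $\Gamma$, along morphisms over $\Gamma$; in particular $M$ preserves finite limits;
\item $M(s)$ is a trivial fibration, where $s$ belongs to the J1-universe $\partial$.
\end{enumerate}
\end{problem}
\begin{construction}\rm\label{resc}
Let $\mathcal M$ be the category of functors $CC\sr Sets$ that preserve the final object and take canonical squares to pull-backs. It is locally finitely presentable, with filtered colimits computed objectwise. The functors $h_X=Hom(X,-)$ are finitely presentable, and $h$ takes canonical squares to push-outs. Call the morphisms $h_X\sr h_{S(a)}$ induced by the $\pi_a$ \emph{cells}.

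Call an object under $h_\Gamma$ \emph{tame} if it is a filtered colimit, under $h_\Gamma$, of objects $h_W$ with $W$ a contractible extension of $\Gamma$. Since the $h_W$ are finitely presentable, tame objects are closed under filtered colimits. They are also closed under attaching a cell. Indeed, an attaching map $h_X\sr\mathrm{colim}\,h_{W_i}$ comes from compatible morphisms $f_i:W_i\sr X$ beyond some stage, and the push-out is $\mathrm{colim}\,h_{S(f_i^*a)}$. Hence attaching any set of cells preserves tameness.

For a simplicial set $K$ let $K\otimes h_X$ be the simplicial object of $\mathcal M$ given in degree $m$ by the coproduct of $K_m$ copies of $h_X$. Apply the small object argument to the constant simplicial object $h_\Gamma$ and the morphisms
\begin{equation}\label{gen}
(\Delta^n\otimes h_X)\ \amalg_{\partial\Delta^n\otimes h_X}\ (\partial\Delta^n\otimes h_{S(a)})\ \longrightarrow\ \Delta^n\otimes h_{S(a)}.
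\end{equation}
We obtain a relative cell complex $h_\Gamma\sr M$ such that $M$ has the extension property for (\ref{gen}). This property says that every $M(\pi_a):M(S(a))\sr M(X)$ is a trivial fibration. In each degree, (\ref{gen}) is a coproduct of identities and cells. So each $M_n$ is tame.

Extend $M$ to presheaves by colimits. Tameness gives condition 1. Every simplex of $M(\Tm)$ lies in the image of $M(a):M(X)\sr M(\Tm)$ for some term $a$ over some $X$. The pull-back of $M(s)$ along $M(a)$ is $M(\pi_a)$. This gives condition 2.
\end{construction}

We call $M$ the \emph{resolution} of $(CC,\Gamma)$.

\begin{lemma}\label{kan}
$M(\partial)$ is a Kan fibration, and hence a homotopical J1-universe.
\end{lemma}
\begin{myproof}
Write $p:\wt U\sr U$ for $M(\partial)$. Let $\mathcal A$ be the class of monomorphisms with the left lifting property for $p$. It is closed under push-outs and composition.

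\emph{Every vertex $v:\Delta^0\sr\Delta^n$ is in $\mathcal A$.} Let $P\in U_n$, and let $d\in\wt U_0$ lie over $v^*P$. Represent $P$ by a type $\bar P$ over a stage $W$ of $M_n$. At a sufficiently late stage $W'$ of $M_0$, the operator $v^*$ is given by a morphism $f:W'\sr W$ over $\Gamma$, and $d$ is represented by a term $\bar d$ of $f^*\bar P$. By Lemma \ref{contr}(1) there is a term $\bar j$ of $\bar P$ with $f^*\bar j\sim\bar d$. We get $j\in\wt U_n$ over $P$ and a vertex $e$ of $E\wt U$ with $s(e)=v^*j$ and $t(e)=d$. Since $s$ is a trivial fibration, $e$ extends to an $n$-simplex $e'$ with $s(e')=j$. Then $t(e')$ is the required lift.

\emph{If $i:A\sr B$ and $k:B\sr C$ are monomorphisms with $i$ and $i\circ k$ in $\mathcal A$, then $k\in\mathcal A$.} Let $u:B\sr\wt U$ lie over the restriction of $P:C\sr U$. Choose $l:C\sr\wt U$ over $P$ agreeing with $u$ on $A$. On $A$, the morphism $(k\circ l,u):B\sr\wt U\times_U\wt U$ lifts to $E\wt U$ by means of $\omega$. Since $(s,t)$ is a pull-back of $p$, this lift extends to $e:B\sr E\wt U$. Since $s$ is a trivial fibration, $e$ extends to $e':C\sr E\wt U$ with $e'\circ s=l$. Then $e'\circ t$ is the required lift.

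It follows that each inclusion of a facet in $\Delta^n$ is in $\mathcal A$. We claim the same for the inclusion of a union $\Lambda$ of $m$ facets, $1\le m\le n$, and argue by recursion on $n$ and $m$. For $m>1$ write $\Lambda$ as the union of one facet and the union $\Lambda'$ of the others. Then $\Lambda'\sr\Lambda$ is a push-out of the inclusion of $m-1$ facets in $\Delta^{n-1}$. So both $\Lambda'\sr\Lambda$ and $\Lambda'\sr\Delta^n$ are in $\mathcal A$, and hence so is $\Lambda\sr\Delta^n$. The case $m=n$ gives the horns.
\end{myproof}

For $A\in\Ty(\Gamma)$ let $M_A$ be the fiber of $M(\partial)$ over the image of $A$.

\begin{lemma}\label{comp}
\begin{enumerate}
\item For each presheaf $F$, the map $F(\Gamma)\sr M(F)$ is injective and meets every connected component.
\item Types over $\Gamma$ whose images lie in the same component of $M(\Ty)$ are equivalent.
\item The terms of $A$ meet every component of $M_A$. Terms $a,b$ in the same component satisfy $a\sim b$.
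\end{enumerate}
\end{lemma}
\begin{myproof}
Injectivity holds because contractible extensions have sections. Let a vertex of $M(F)$ be represented by $u\in F(W)$. It is the image under $M(u)$ of a vertex in the fiber of $M(W)\sr M(\Gamma)$ over the identity of $\Gamma$. This fiber is contractible, since $M(W)\sr M(\Gamma)$ is a trivial fibration. It also contains the vertex given by a section $\sigma$ of $W$. So our vertex is connected to the image of $\sigma^*u$, which proves part 1. If $u$ is a term of the weakening of $A$, then $M(u)$ maps this fiber into $M_A$. This gives the first claim of part 3.

To a simplex of $M(\Ty)$ represented by $P\in\Ty(W)$ assign the equivalence class of $\sigma^*P$, for a section $\sigma$ of $W$. Morphisms over $\Gamma$ carry sections to sections. So by Lemma \ref{contr}(3) this class is independent of all choices and unchanged by simplicial operators. This proves part 2. The second claim of part 3 follows in the same way from Lemma \ref{contr}(2).
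\end{myproof}

\begin{lemma}\label{alpha}
Let $H:CC\sr CC'$ be a J1-homomorphism between C-systems satisfying path induction. Let $M$ and $M'$ be the resolutions of $(CC,\Gamma)$ and $(CC',H\Gamma)$. There is a map $\alpha:M(H^*F')\sr M'(F')$, natural in $F'\in\Psh(CC')$ and compatible with the maps from $F'(H\Gamma)$.
\end{lemma}
\begin{myproof}
The functor $X\mapsto M'(HX)$ is a simplicial object of $\mathcal M$ under $h_\Gamma$. It has the extension property for (\ref{gen}), because $H(S(a))=S(Ha)$. Since $h_\Gamma\sr M$ is a relative cell complex, we get a natural map $\alpha_X:M(X)\sr M'(HX)$ under $h_\Gamma$. A simplex of $M(H^*F')$ is the class of a pair $x\in M(X)$, $u\in F'(HX)$. Send it to $M'(u)(\alpha_X(x))$.
\end{myproof}

\subsection{Constructing a strong eliminator by gluing}\label{glue}

Keep $CC$ and $\Gamma$ as above. The C-system $CC^J$ satisfies path induction, so Lemma \ref{alpha} applies to $\eta$. We mark with a prime the presheaves on $CC^J$.

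For a morphism $F\sr\eta^*F'$ form the mapping path space
$$N(F,F')=M(F)\times_{M'(F')}M'(F')^{\Delta^1},$$
using $\alpha$ and evaluation at $0$. Let $\epsilon:N(F,F')\sr M'(F')$ be evaluation at $1$. The functor $N$ preserves finite limits. We abbreviate $N(X,\eta X)$ to $NX$ for objects $X$ of $CC$. Since $\eta$ preserves the J1-structure,
$$p_N:\ \wt U_N=N(\Tm,\Tm')\ \longrightarrow\ U_N=N(\Ty,\Ty')$$
is a J1-universe, and $\epsilon$ commutes with its structure.

\begin{lemma}\label{gap}
The morphism $g:\wt U_N\sr U_N\times_{M'(\Ty')}M'(\Tm')$ is a Kan fibration, and $p_N$ is homotopical.
\end{lemma}
\begin{myproof}
Consider a morphism $(E,E')\sr(B,B')$ such that $ME\sr MB$ and $M'E'\sr M'B'$ are Kan fibrations. The morphism $N(E,E')\sr N(B,B')\times_{M'B'}M'E'$ factors into two steps: first forget the path in $M'E'$, retaining its endpoint and its image in $M'B'$, and then forget the point of $ME$. The first step is a pull-back of
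$$(M'E')^{\Delta^1}\sr (M'B')^{\Delta^1}\times_{(M'B')^2}(M'E')^2,$$
and the second is a pull-back of $ME\sr MB$. So the composite is a Kan fibration, and hence so is $N(E,E')\sr N(B,B')$. The same argument works for trivial fibrations. Apply it to $\partial$, using Lemma \ref{kan}, and to $s$.
\end{myproof}

\begin{problem}\label{gl}
To construct a C-system $GG$ with a strong eliminator, a J1-homomorphism $pr:GG\sr CC^J$ preserving the eliminator, and a J1-homomorphism $\Theta:CC\sr GG$ with $\Theta\circ pr=\eta$.
\end{problem}
\begin{construction}\rm
Consider the category of triples $(F',K,\kappa)$, where $F'\in\Psh(CC^J)$, $K\in\sSet$ and $\kappa:K\sr M'(F')$. Its finite limits are computed componentwise, and $(\partial',p_N,\epsilon)$ is a J1-universe in it. Let $GG$ be the C-system of this universe.

Explicitly, an object of $GG$ determines a triple $(X,K,\kappa)$ with $X$ in $CC^J$. A type over it is a pair
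$$A_1\in\Ty'(X),\qquad A_2:K\sr U_N,\qquad A_2\circ\epsilon=\kappa\circ M'(A_1).$$
Terms are described in the same way, with $\Tm'$ and $\wt U_N$. Taking first components defines $pr$.

Since $N$ preserves the final object and the canonical pull-backs, the assignments $A\mapsto(\eta A,N(A))$ and $a\mapsto(\eta a,N(a))$ define a J1-homomorphism $\Theta$, by recursion on the length of objects. The triple of $\Theta(X)$ is canonically isomorphic to $(\eta X,NX,\epsilon)$, and $\Theta\circ pr=\eta$.

Let $(a,\Delta,P,d)$ be an elimination problem in $GG$ over $(X,K,\kappa)$. Its first component has a chosen solution $J_1$ in $CC^J$. The second component of $r_{a,\Delta}$ is a morphism $r:K_0\sr K_1$ of the kind considered in Lemma \ref{fill}, for the universe $p_N$. It comes with a structure map $\kappa_1:K_1\sr M'(S(a_1).\Delta_1)$. The morphisms
$$d_2:K_0\sr\wt U_N,\qquad (P_2,\ \kappa_1\circ M'(J_1)):K_1\sr U_N\times_{M'(\Ty')}M'(\Tm')$$
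form a square from $r$ to $g$, which commutes by the $\iota$-rule for $J_1$. Let $J_2$ be the filler given by Lemmas \ref{fill} and \ref{gap}. The lower triangle says that $(J_1,J_2)$ is a term of $P$. The upper triangle is its $\iota$-rule. Naturality follows from that of $J_1$ and of the fillers, and $pr$ preserves this eliminator by definition.
\end{construction}

\subsection{The free extension is a weak equivalence}

\begin{theorem}\label{main}
For a small C-system $CC$ with a J1-structure the following are equivalent:
\begin{enumerate}
\item $CC$ satisfies path induction;
\item $\eta:CC\sr CC^J$ is a weak equivalence;
\item there is a weak equivalence from $CC$ to a C-system with a strong eliminator.
\end{enumerate}
When they hold, $\eta$ is injective on the types and terms over every object.
\end{theorem}
\begin{myproof}
Clearly 2 implies 3. Let $H$ be as in 3, and let $a,P,d$ be as in Definition \ref{PI}. Let $J$ solve the image of this problem, and choose $j$ with $H(j)\sim J$. Then $H(r_a^*j)\sim H(d)$, so $H(\Id(r_a^*j,d))$ has a term. By Definition \ref{we}(2) so does $\Id(r_a^*j,d)$. This proves 1.

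Assume 1. Fix $\Gamma$ and perform the constructions of Section \ref{glue} for it. By the universal property, $\Theta=\eta\circ\Theta^J$ for a homomorphism $\Theta^J:CC^J\sr GG$ preserving the eliminator. By uniqueness $\Theta^J\circ pr$ is the identity. Let $\gamma$ be the vertex of $N\Gamma$ formed by the identity of $\Gamma$ and the constant path. Then $\epsilon(\gamma)$ is the identity of $\eta\Gamma$.

Let $B\in\Ty'(\eta\Gamma)$. The type $\Theta^J(B)$ lies over $\Theta(\Gamma)$ and has first component $B$. Evaluating its second component at $\gamma$ gives a vertex $x$ of $M(\Ty)$ and an edge of $M'(\Ty')$ from $\alpha(x)$ to $B$. By Lemma \ref{comp}(1), $x$ is connected to some $A\in\Ty(\Gamma)$. So $\eta A$ and $B$ are in the same component of $M'(\Ty')$, and they are equivalent by Lemma \ref{comp}(2).

Let $A\in\Ty(\Gamma)$ and let $t$ be a term of $\eta A$. Then $\Theta^J(t)$ is a term of $\Theta(A)$ with first component $t$. The value of $N(A)$ at $\gamma$ is $A$ with the constant path. Hence evaluating $\Theta^J(t)$ at $\gamma$ gives a vertex $x$ of $M_A$ and an edge of $M'_{\eta A}$ from $\alpha(x)$ to $t$. By Lemma \ref{comp}(3), $x$ is connected in $M_A$ to a term $a$ of $A$, and then $\eta a\sim t$. This proves 2.

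Finally, two types or terms over $\Gamma$ with the same image under $\eta$ have the same image under $\Theta$. Evaluating at $\gamma$ shows that they have the same image in $M(\Ty)$ or $M(\Tm)$. They are equal by Lemma \ref{comp}(1).
\end{myproof}

Recall that a path category \cite{BM} is a category of fibrant objects in which weak equivalences satisfy two-out-of-six and trivial fibrations have sections.

\begin{cor}\label{cases}
Let $p$ be a universe in $\mathcal C$ with a J1-structure such that $CC(\mathcal C,p)$ satisfies path induction. Then there are a locally cartesian closed universe category $(\mathcal C',p')$, a J-structure on $p'$, and a weak equivalence $CC(\mathcal C,p)\sr CC(\mathcal C',p')$ that is injective on types and terms. The hypothesis holds in each of the following cases.
\begin{enumerate}
\item $\mathcal C$ has finite limits and classes satisfying {\rm (A)} and {\rm (B)}, with $p\in FB$ and $\omega\in TC$.
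\item The hypotheses of \cite[Theorem 2.3.8]{V} hold.
\item $\mathcal C$ is a model category whose objects are cofibrant, $p$ is a fibration and $\omega$ is a weak equivalence.
\item $\mathcal C=\Psh(\mathcal P)$ for a small path category $\mathcal P$, and $p$ is the sum of the fibrations of $\mathcal P$ with chosen fiberwise path objects. In this case the category $CC(\mathcal C,p)$ is equivalent to $\mathcal P$.
\end{enumerate}
\end{cor}
\begin{myproof}
Take $\mathcal C'=\Psh(CC(\mathcal C,p)^J)$ and $p'=\partial$. Over an object $\Gamma$, an element of the target of the morphism $coJ$ of \cite[\S2.2]{V} is an unbased elimination problem, and its preimages are its solutions. So the natural eliminator is a section of $coJ$, that is, a J2-structure on $p'$. The first claim now follows from Theorem \ref{main}.

In case 1, $s$ is in $FB$ as a composite of pull-backs of $p$. Condition (B), applied to $\omega$ over $\wt U$, shows that each $r_a$ lifts against $p$.

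In case 2, $\wt U$ is fibrant and $s\in FB$. The triples $(a,P,d)$ are represented by a pull-back $V\sr I_s(U)$ of $p$, where $I_s(U)=\underline{Hom}_{\wt U}(E\wt U,\wt U\times U)$. By \cite[Lemmas 2.3.4--2.3.6]{V} the morphism $V\sr\wt U$ is in $FB$. By \cite[Conditions 2.3.3(3)]{V} the universal $r_a$ is then in $TC$, so it lifts against $p$.

In case 3, $s$ is a trivial fibration, so $r_a$ is a weak equivalence between cofibrant objects. Regard it as a morphism over $U$ by means of $P$. In $\mathcal C/U$ the object $\wt U$ is fibrant and has the path object $E\wt U$. Restriction along $r_a$ is therefore bijective on homotopy classes of maps to $\wt U$.

In case 4, the objects of $CC(\mathcal C,p)$ are representable, and every representable occurs because $X\sr pt$ is a fibration. Each $r_a$ is a section of a trivial fibration. In a path category, a square from a weak equivalence to a fibration has a filler whose lower triangle commutes and whose upper triangle commutes up to fiberwise homotopy \cite{BM}. This is path induction.
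\end{myproof}

\section{The $\iota$-rule in the presence of dependent products}

\subsection{The weak and the strict theory}

The extension $CC^J$ is free only for the eliminator, so dependent products of $CC$ need not act on its new terms. We now treat theories that contain dependent products.

Let $\mathbb T_w$ be the theory of C-systems with the following natural structure:
\begin{enumerate}
\item $\Sigma$-types and $\Pi$-types, with definitional computation and uniqueness rules;
\item a J1-structure and, for $a,P,d$ as in Definition \ref{PI}, terms $j$ of $P$ and $\beta$ of $\Id(r_a^*j,d)$;
\item function extensionality, in the form of an operation taking a proof that $B$ is contractible over $\Gamma.A$ to a proof that $\Pi(A,B)$ is contractible.
\end{enumerate}
Here a proof that $A$ is contractible is a term of $\Sigma_{x:A}\Pi_{y:A}\Id(x,y)$. The theory $\mathbb T_s$ adds the equations $r_a^*j=d$ and $\beta=\refl(d)$.

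A model $T$ of $\mathbb T_w$ is \emph{free} if it is obtained from the initial model by a possibly transfinite sequence of steps, each adjoining a type over a given object or a term of a given type. These are the theories given by constants and axioms. Examples include univalent universes closed under the type formers up to equivalence, and inductive types that eliminate into such universes with propositional computation rules. Let $T\sr T_s$ be the universal homomorphism to a model of $\mathbb T_s$. Thus $T_s$ has the same constants and axioms, together with the $\iota$-rule.

\begin{theorem}\label{pi}
Let $T$ be a free model of $\mathbb T_w$. If the image of a type $A$ of $T$ has a term in $T_s$, then $A$ has a term in $T$.
\end{theorem}

The proof occupies the rest of the paper. Using $\Pi$-types we may assume that $A$ is closed.

\subsection{A functor to simplicial presheaves}

Let $M$ be the resolution of $(T,pt)$. For a presheaf $F$ and an object $X$ we have $F^X(Y)=F(Y\times X)$. Since $M$ preserves products, the simplicial sets $\mathbf T(X,Y)=M(Y^X)$ make $T$ a simplicial category. Let $\mathcal E$ be the category of simplicially enriched presheaves on $\mathbf T$. The formula $R(F)(X)=M(F^X)$ defines a functor $R:\Psh(T)\sr\mathcal E$. It preserves finite limits, and $RX$ is the enriched representable presheaf.

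\begin{lemma}\label{obj}
Objectwise, $R(\partial)$ is a Kan fibration and $R(s)$ is a trivial fibration.
\end{lemma}
\begin{myproof}
Iterated $\Pi$-types exhibit $\partial^X$ as a pull-back of $\partial$, so the first claim follows from Lemma \ref{kan}.

The pull-back of $s^X$ along a term $a$ over $Y\times X$ is the projection $Y.B\sr Y$, where $B=\Pi_X\Sigma_y\Id(a,y)$. This type is contractible by path induction and function extensionality. If $c$ is its center, the contraction makes $Y.B\sr Y$ a retract of $\pi_c$. So $M$ takes it to a trivial fibration. Every simplex of $M(\Tm^X)$ comes from some such $a$, and the second claim follows.
\end{myproof}

Give $\mathcal E$ the injective model structure, whose cofibrations are the monomorphisms and whose weak equivalences are objectwise. It is simplicial and right proper. We use two known results.
\begin{enumerate}
\item The cobar construction $C:\mathcal E\sr\mathcal E$ preserves finite limits and has a natural weak equivalence $\nu:\mathrm{id}\sr C$. It takes objectwise fibrations to fibrations and objectwise trivial fibrations to trivial fibrations \cite[\S8]{S2}.
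\item The fibrations of $\mathcal E$ give a model of $\mathbb T_s$, also denoted $\mathcal E$, whose contexts are all the objects \cite{LW}, \cite[\S6]{S2}. A type over $Y$ is a fibration together with a morphism from $Y$ to its base. The $\Pi$-types are push-forwards, and the identity types are fiberwise path objects. Consequently a type is contractible if and only if its projection is a trivial fibration, and a map of types is an equivalence if and only if it is a weak equivalence.
\end{enumerate}

Put $\Psi(F)=C(R(F))$. This functor preserves finite limits, and $\Psi(\partial)$ is a homotopical J1-universe by Lemma \ref{obj}. A type $A$ over $X$ in $T$ gives the type $[A]$ over $\Psi X$ determined by $\Psi(\partial)$ and $\Psi(A):\Psi X\sr\Psi\Ty$. Terms give terms $[a]$ in the same way. These assignments commute with substitution, and $\Psi X.[A]\cong\Psi(X.A)$.

Let $\Ty_2$ be the presheaf of pairs $(A,B)$ with $B$ a type over the extension by $A$. Over $\Psi\Ty_2$ we have the generic types $[A]$, $[B]$, $[\Sigma(A,B)]$ and $[\Pi(A,B)]$. The projections give an isomorphism $[\Sigma(A,B)]\cong\Sigma([A],[B])$, because $\Psi$ preserves finite limits. Application gives a morphism
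$$\mathrm{app}:[\Pi(A,B)]\sr\Pi([A],[B]).$$

\begin{lemma}\label{app}
The morphism $\mathrm{app}$ is a weak equivalence.
\end{lemma}
\begin{myproof}
Both sides are fibrations over $\Psi\Ty_2$. So it suffices, for each $X$, to compare the fibers over one vertex in each component of $\Psi\Ty_2(X)\simeq M(\Ty_2^X)$. By Lemma \ref{comp}(1) we may take the vertex to be given by a pair $(A,B)$ over $X$ in $T$.

By the enriched Yoneda lemma, the fiber of the target is the simplicial set of lifts of
$$A'=RX\times_{\Psi X}\Psi(X.A)\longrightarrow\Psi(X.A)$$
along the fibration $\Psi(X.A.B)\sr\Psi(X.A)$. The morphism $R(X.A)\sr A'$ is a weak equivalence, by right properness and two-out-of-three. All objects are cofibrant, so restriction along it is a weak equivalence on simplicial sets of lifts. By the Yoneda lemma again, its target is the fiber of
$$\Psi(X.A.B)(X.A)\sr\Psi(X.A)(X.A)$$
over $\nu(\mathrm{id})$. By Lemma \ref{obj}, $\nu$ induces a weak equivalence to this fiber from the fiber $\Phi_2$ of $\mathbf T(X.A,X.A.B)\sr\mathbf T(X.A,X.A)$ over the identity.

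Likewise, $\nu$ induces a weak equivalence to the fiber of the source from the fiber $\Phi_1$ of $\mathbf T(X,X.\Pi(A,B))\sr\mathbf T(X,X)$ over the identity. By naturality of $\nu$, these maps are compatible with $\mathrm{app}$ and with the map $\Phi_1\sr\Phi_2$ given by application in $T$. The latter is an isomorphism, since both sides are the value of $M$ on the presheaf sending $Y$ to the set of terms of $B$ over $Y\times X.A$. The lemma follows by two-out-of-three.
\end{myproof}

Choose once, in the type theory of $\mathcal E$, a proof over $\Psi\Ty_2$ that $\mathrm{app}$ is an equivalence. Also choose a proof over $\Psi\Tm$ that $\Sigma_y[\Id](a,y)$ is contractible; one exists because $\Psi(s)$ is a trivial fibration. The latter shows that the map $\Id_{[A]}(a,y)\sr[\Id](a,y)$ taking $\refl$ to $[\refl]$ is an equivalence.

\subsection{The model of correspondences}

We reason in the type theory of $\mathcal E$, which has the $\iota$-rule. A \emph{correspondence} between $A_1$ and $A_2$ is a family $Q(x_1,x_2)$ together with proofs that $\Sigma_{x_2}Q(x_1,x_2)$ is contractible for each $x_1$ and $\Sigma_{x_1}Q(x_1,x_2)$ is contractible for each $x_2$.

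Define a C-system $\mathcal R$ as follows. Each object determines an object $X$ of $T$ and a span $\Psi X\leftarrow Z\sr Y$ in $\mathcal E$. For the empty context all of these are final. A type is a triple $(A,A_2,Q_A)$, where $A$ is a type over $X$, $A_2$ is a type over $Y$, and $Q_A$ is a correspondence over $Z$ between $A_1=[A]$ and $A_2$. A term is a triple $(a,a_2,a_Q)$ with $a_Q:Q_A([a],a_2)$. The extension by this type is given by
$$X.A,\qquad Y.A_2,\qquad (Z,\ x_1:A_1,\ x_2:A_2,\ \rho:Q_A(x_1,x_2)).$$
Morphisms are triples of morphisms commuting with the spans. By recursion on length, $Z\sr Y$ is always a trivial fibration.

\begin{problem}
To make $\mathcal R$ a model of $\mathbb T_w$ such that the projections to $T$ and to $\mathcal E$ preserve the structure.
\end{problem}
\begin{construction}\rm
The first two components of every operation are prescribed. Each third component below is an expression of the type theory of $\mathcal E$ in the given data and the two proofs chosen above. It is therefore natural.

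\emph{Sums and products.} Relate two pairs by $\Sigma_{\rho:Q_A(x_1,x_2)}Q_B(\rho;y_1,y_2)$, where $x_i,y_i$ are their components. Relate two functions by
$$Q_\Pi(f_1,f_2)=\Pi_{x_1,x_2,\rho}\ Q_B(\rho;\ \mathrm{app}(f_1)(x_1),\ f_2(x_2)).$$
The computation and uniqueness rules hold componentwise. The first relation is a correspondence because sums of contractible types over contractible types are contractible. For the second, fix $f_1$. Then $\Sigma_{f_2}Q_\Pi(f_1,f_2)$ is equivalent to
$$\Pi_{x_2}\Sigma_{y_2}\Pi_{x_1,\rho}\ Q_B(\rho;\ \mathrm{app}(f_1)(x_1),\ y_2).$$
The type of pairs $(x_1,\rho)$ is contractible and $Q_B$ is a correspondence, so this is contractible by function extensionality. For fixed $f_2$ the argument is symmetric, after replacing $[\Pi(A,B)]$ by $\Pi([A],[B])$ using Lemma \ref{app}.

\emph{Identity types.} Put $\hat A=\Sigma_{x_1,x_2}Q_A(x_1,x_2)$. Write $\Id_1$ for $[\Id]$ and $\Id_2$ for the identity type of $A_2$, with reflexivity terms $\refl_1$ and $\refl_2$. For $\hat a,\hat y:\hat A$, induction defines
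$$k_i:\Id_{\hat A}(\hat a,\hat y)\sr\Id_i(a_i,y_i),\qquad k_i(\refl)=\refl_i\qquad(i=1,2).$$
Both maps are equivalences, since the projections $\hat A\sr A_i$ are equivalences and $\Id_1$ is equivalent to the identity type of $A_1$. Hence
$$Q_{\Id}(e_1,e_2)=\Sigma_{q:\Id_{\hat A}(\hat a,\hat y)}\ \Id\big((k_1q,k_2q),(e_1,e_2)\big)$$
is a correspondence. The pair $(\refl,\refl)$ relates $\refl_1$ to $\refl_2$.

We record one property. Fix $\hat d:\hat A$. For any $u_i:A_i$ and $e_i:\Id_i(u_i,d_i)$, the type
\begin{equation}\label{fib}
\Sigma_{\rho:Q_A(u_1,u_2)}\ Q_{\Id}(e_1,e_2)
\end{equation}
is contractible, where $Q_{\Id}$ is formed for the endpoints $(u_1,u_2,\rho)$ and $\hat d$. Indeed, the type of all $(u_1,e_1,u_2,e_2)$ is contractible. The total space of (\ref{fib}) over it is equivalent to $\Sigma_{\hat u}\Id_{\hat A}(\hat u,\hat d)$, which is also contractible.

\emph{The eliminator.} Given $a,P,d$ in $\mathcal R$, let $j_1,\beta_1$ be the images under $\Psi$ of the operations of $T$, and let $j_2,\beta_2$ be the operations of $\mathcal E$. Apply (\ref{fib}) to the type $r_a^*P$, with $u_i=j_i(a_i,\refl_i)$ and $e_i=\beta_i$. This gives an element $\rho$ relating $u_1$ to $u_2$, and an element $\beta_Q$ relating $\beta_1$ to $\beta_2$.

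We need $j_Q$ relating $j_1(y_1,e_1)$ to $j_2(y_2,e_2)$ for all $\hat y,e_1,e_2$ and $(q,w):Q_{\Id}(e_1,e_2)$. Define it by induction on $w$ and then on $q$, with value $\rho$ when both are $\refl$. By the $\iota$-rule in $\mathcal E$, its restriction along $r_a$ is exactly $\rho$. So $\beta_Q$ has the type required of the third component of $\beta$.

\emph{Function extensionality.} Here we must relate two given proofs of contractibility. In $\mathcal E$ any two proofs that a type is contractible are propositionally equal. The correspondence supplies a partner of the first proof, and we transport along the path from this partner to the second proof.
\end{construction}

\begin{lemma}\label{lift}
Let an object of $\mathcal R$ lie over $X$. Every type over $X$ lifts to a type over this object. If $(A,A_2,Q_A)$ is any such lift, every term of $A$ lifts to a term of it.
\end{lemma}
\begin{myproof}
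Choose a section $z:Y\sr Z$ of the trivial fibration $Z\sr Y$. It is a trivial cofibration.

Given $A$, put $A_2=z^*[A]$. The morphism $Y.A_2\sr Z.[A]$ is a pull-back of $z$ along a fibration, hence a trivial cofibration. The same is true of $Y.A_2\sr Z.A_2$. Lifting gives a morphism $\phi:Z.[A]\sr Z.A_2$ over $Z$ and under $Y.A_2$. It is an equivalence by two-out-of-three. So $\Id(\phi(x_1),x_2)$ is a correspondence.

Given a lift $(A,A_2,Q_A)$ and a term $a$ of $A$, the correspondence supplies terms $b:A_2$ and $\rho:Q_A([a],b)$ over $Z$. Put $a_2=z^*b$. The terms $b$ and $a_2$ over $Z$ agree after restriction along $z$. Lifting $z$ against the projection of $\Id(b,a_2)$ gives a path from $b$ to $a_2$. Transporting $\rho$ along it gives $a_Q$.
\end{myproof}

\noindent{\bf Proof of Theorem \ref{pi}}: Since $T$ is free, we can lift its generators one at a time by Lemma \ref{lift}. This gives a homomorphism $T\sr\mathcal R$ of models of $\mathbb T_w$ that is a section of the projection. Its composite with the projection to $\mathcal E$ lands in a model of $\mathbb T_s$, and so factors through $T_s$.

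Let $A$ be a closed type whose image has a term in $T_s$, and let $(A,A_2,Q_A)$ be its lift. Then $A_2$ has a closed term, and by the correspondence so does $[A]$. Thus $\Psi(pt.A)(pt)$ is non-empty. It is weakly equivalent to $M(pt.A)$, which is therefore also non-empty. By Lemma \ref{comp}(1) there is a morphism $pt\sr pt.A$ in $T$, that is, a term of $A$.

\end{document}
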